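\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Forcing and avoiding coplanarity in the 4 body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montgomery proved that a bounded, zero angular momentum motion of four bodies in space is coplanar infinitely often, and asked what happens without these two hypotheses. We show that boundedness can be replaced by negative energy. In fact a zero angular momentum motion stops having coplanar instants only by ending in a collision, or by having all its mutual distances grow at least like $t^{2/3}$. Between coplanar instants Kepler's third law holds as a sharp inequality, with equality only for the homothetic regular tetrahedron. The hypothesis on the angular momentum, on the other hand, cannot be dropped: we construct periodic solutions of the 4 body problem which are never coplanar. Both the oscillation theorems and the existence of bounded counterexamples extend to $d+1$ bodies in $d$-space. The former come from reading coplanar instants as focal points. The latter bifurcate from a $1:1$ resonance of the rotating equilateral triangle with a mass at its center.
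\end{abstract}

\maketitle

\section{Results.}

Four point masses moving in Euclidean 3-space under Newton's law of gravitation span a tetrahedron. Can this tetrahedron keep a nonzero volume forever?

Montgomery \cite{Osc} proved that it cannot if the motion is bounded and has zero angular momentum. He asked whether there is a never-coplanar solution of negative energy defined for all time, whether such a solution can be bounded, and whether it can have zero angular momentum (questions Q2, Q3 and Q4 of \cite{Osc}). The answers are yes, yes and no.

Throughout, solutions are collision-free on their interval of definition, the center of mass rests at the origin, and $r_{ab}=|q_a-q_b|$ is the distance between bodies $a$ and $b$.

\begin{theorem}\label{thmA}
For the 4 body problem in 3-space the following hold.

(a) Let a zero angular momentum solution be defined for all $t\ge t_0$. Either it has infinitely many coplanar instants, or there is a $\kappa>0$ such that $r_{ab}(t)\ge\kappa t^{2/3}$ for all six pairs and all large $t$. If the energy is negative, the first alternative holds.

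(b) For suitable positive masses there are periodic solutions without any coplanar instant.
\end{theorem}

Theorem \ref{thmA} is a consequence of Theorems \ref{thmB}--\ref{thmE} below, which concern $d+1$ positive masses $m_a$ at positions $q_a\in\R^d$, $d\ge2$. As in \cite{Osc}, a \emph{degeneration} is an instant at which the bodies lie in an affine hyperplane. Its \emph{multiplicity} is the codimension of their affine hull. Put
$$M=\sum m_a,\qquad P=\sum_{a<b}m_am_b,\qquad \av(h_{ab})=\frac1P\sum_{a<b}m_am_bh_{ab}.$$
With $G$ the gravitational constant, the force function is $U=GP\av(1/r_{ab})$. The energy is $E=\frac12\|\dot q\|^2-U$, where $\|\dot q\|^2=\sum m_a|\dot q_a|^2$. By a \emph{Lagrange solution} we mean a regular simplex which emerges from total collision, expands without rotating, and falls back to total collision.

\begin{theorem}[Kepler's third law as an inequality]\label{thmB}
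Suppose that a zero angular momentum solution has no degeneration in an open interval $I$ of finite length $T$. Define its mean size $\bar r$ by $1/\bar r=T^{-1}\int_I\av(1/r_{ab})\,dt$. Then the integral is finite, and
$$T^2\le\frac{4\pi^2}{GM}\,\bar r^{\,3}.$$
Equality holds if and only if the solution is a Lagrange solution and $I$ is its whole lifetime.
\end{theorem}

\begin{theorem}\label{thmC}
Consider a zero angular momentum solution of energy $E<0$.

(a) Every closed interval of length
$$T_E=\pi G\left(\frac{P^3}{M|E|^3}\right)^{1/2}$$
in its domain contains a degeneration.

(b) If the solution is maximal and never degenerates, then it lives for a time at most $T_E$, and it begins and ends in a collision. If both collisions are total, it is a Lagrange solution.
\end{theorem}

{\sc Remark.} The Lagrange solution of energy $E$ lives for a time $T_E/\sqrt2$. So $T_E$ is within a factor $\sqrt2$ of optimal, for all masses and in all dimensions.

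\begin{theorem}\label{thmD}
Consider a zero angular momentum solution of any energy, and count degenerations with multiplicity.

(a) If all $r_{ab}\le c$ on a closed interval of length $\pi(c^3/GM)^{1/2}$, this interval contains at least $d$ degenerations.

(b) If the solution is defined on all of $\R$, it has at least $d$ degenerations. For all masses there are such solutions with exactly $d$.

(c) If the solution is maximal and has only finitely many degenerations after some instant of its domain, then either it converges to a collision configuration in finite time, or it exists for all future time and $\liminf_{t\to\infty}t^{-2/3}r_{ab}(t)>0$ for every pair.
\end{theorem}

{\sc Remark.} The exponent $2/3$ is attained by the regular simplex expanding homothetically with zero energy. Part (c) also shows that at zero angular momentum degenerations accumulate at every non-collision singularity.

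\medskip
{\sc Necessity of zero angular momentum in all dimensions.} For even $d$ the rigidly rotating regular simplex is bounded and never degenerates \cite{Osc}. This example has no counterpart for odd $d$. Nevertheless:

\begin{theorem}\label{thmE}
Let
$$m_*=\frac{8+3\sqrt3}{72-17\sqrt3}=0.310\ldots$$
Every neighborhood of $m_*$ contains an $m$ such that the spatial 4 body problem with masses $1,1,1,m$ has a periodic solution which is never coplanar. For every odd $d\ge5$ there are positive masses for which the $d+1$ body problem in $\R^d$ has a solution, defined for all time, which never degenerates and whose mutual distances are bounded above and away from zero.
\end{theorem}

These solutions have negative energy by the Lagrange--Jacobi identity $\frac{d^2}{dt^2}\|q\|^2=4E+2U$.

\medskip
{\sc Earlier work.} The quantitative theorem of \cite{Osc}, which extends the planar result \cite{Inf}, gives one degeneration under the hypothesis of Theorem \ref{thmD}(a).\footnote{We refer to the arXiv version of \cite{Osc}. Its Theorem 1.2 prints the factor $1/\pi$. The factor proved in its Proposition 5.1, and announced in its abstract, is $\pi$.} For $d=2$ the negative energy case was already understood. Montgomery \cite{Only} showed that the Lagrange solution is the only one without syzygies, binary collisions being counted as syzygies. Theorem \ref{thmC}(b) carries this to every dimension. Tsygvintsev \cite{Ts1}, again for $d=2$, proved Theorem \ref{thmC}(a) with the time
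$$\sqrt2\,\pi G|E|^{-3/2}\sum_{a<b}(m_am_b)^{3/2}(m_a+m_b)^{-1/2}$$
in place of $T_E$. By H\"older's inequality $T_E$ is strictly smaller unless the three masses are equal, when the two agree. He applies Sturm theory and Riccati equations to the Wintner--Conley form of Newton's equations (see also \cite{Ts2}), and his method is the closest precursor of ours.

Never-coplanar 4 body motions were known on a half-line, by Gerver's escaping example in \cite{Osc}, and on intervals ending in total collision \cite{MY}. Galperin \cite{Gal} studied coplanarity for a sun with three massless planets. We know of no earlier never-coplanar solution with positive masses which is bounded for all time.

\medskip
Theorems \ref{thmB}, \ref{thmC} and \ref{thmD} all come from one quadratic form. Let $\D=\{y\in\R^{d+1}:\sum m_ay_a=0\}$, with the inner product $\langle y,y'\rangle=\sum m_ay_ay'_a$.

\begin{definition}
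The index form of a solution on an open interval $I$ is
$$Q(y)=\int_I\Big(|\dot y|^2-G\sum_{a<b}\frac{m_am_b}{r_{ab}(t)^3}(y_a-y_b)^2\Big)dt,\qquad y\in C_c^\infty(I,\D).$$
\end{definition}

\begin{proposition}[Main computation]\label{basic}
If the angular momentum is zero and $Q$ is negative definite on a $k$-dimensional subspace of $C_c^\infty(I,\D)$, then $I$ contains at least $k$ degenerations, counted with multiplicity.
\end{proposition}

\section{Motivation and Main ideas.}

Along a solution, each of the $d$ Cartesian coordinates of the configuration solves one and the same linear equation $\ddot y=-A(t)y$ in $\D$. The Wronskians of these $d$ solutions are the components of the angular momentum. For $d+1$ bodies $\D$ has dimension $d$. So at zero angular momentum the coordinates, if independent, span a Lagrangian space of solutions, and the degenerations are its focal points. Proposition \ref{basic} is then one half of the classical Morse index theorem; compare \cite[Ch.~XI]{Hartman}. We include the short proof.

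{\sc Choice of test function.} The signed distance to the degenerate configurations used in \cite{Osc} oscillates at a rate controlled by the smallest eigenvalue of $A$, and a lower bound for that eigenvalue needs all the bodies to stay close. With $Q$ we may choose the direction in which to test. A regular simplex feels every pair, so a single close pair is enough. Letting the test simplex move as a Lagrange solution gives the sharp Theorem \ref{thmB}. Comparing each pair with a Kepler problem is an idea familiar from action minimization \cite{Gordon,Ven}.

{\sc Heuristics for Theorem \ref{thmE}.} Let an equilateral triangle of unit masses rotate with frequency 1 about a central mass $m$. It has a vertical oscillation in which the normal to the triangle precesses with frequency 2. For $m=m_*$ it also has a horizontal oscillation in which the central body circles the centroid of the triangle with frequency 2. Excite both, in phase. The centrifugal force on the central body then has a constant component along the normal. Gravity can balance this component only if the body sits off the plane of the triangle, always on the same side.

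Families of solutions bifurcating from rotating polygons, with symmetries of the kind we use, were studied by Chenciner and F\'ejoz \cite{CF} and, with a central mass, by Garc\'ia-Azpeitia and Ize \cite{GI}. Here we need two modes at once. We keep them in resonance by treating the mass as an unknown.

\section{Set-up and Reduction.}

\subsection{Newton's equations.}
Encode a centered configuration by the linear map
$$X:\R^d\to\D,\qquad Xe=(e\cdot q_1,\dots,e\cdot q_{d+1}).$$
Its kernel is the orthogonal complement of the affine hull of the bodies. So degenerations are the instants at which $X$ is singular, and their multiplicity is $\dim\ker X$. The Wintner--Conley endomorphism \cite{AC} of $\D$ is, in our normalization, $(Ay)_a=G\sum_{b\ne a}m_b(y_a-y_b)/r_{ab}^3$. It is symmetric, and
\begin{equation}\label{A}
\langle Ay,y\rangle=G\sum_{a<b}\frac{m_am_b}{r_{ab}^3}(y_a-y_b)^2,\qquad M|y|^2=\sum_{a<b}m_am_b(y_a-y_b)^2,
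\end{equation}
the second identity being Lagrange's. Thus $A$ is positive definite, $A\ge GM/c^3$ when all $r_{ab}\le c$, and $Q(y)=\int|\dot y|^2-\langle Ay,y\rangle$. Newton's equations read
\begin{equation}\label{Newton}
\ddot X=-AX.
\end{equation}
The components of the angular momentum are $\langle Xe,\dot Xe'\rangle-\langle\dot Xe,Xe'\rangle$. They vanish exactly when $X^t\dot X$ is symmetric.

\subsection{The Lagrange solution.}
Let $p$ be a centered regular simplex with unit edges. At the configuration $rp$ we have $A=GM/r^3$ by \eqref{A}, so $r(t)p$ is a solution when $\ddot r=-GM/r^2$. Given $T>0$, define $r_T$ by $T^2=4\pi^2r_T^3/GM$. The solution with lifetime $(0,T)$ is
$$r=r_T(1-\cos\chi),\qquad t=\frac{T}{2\pi}(\chi-\sin\chi),\qquad 0<\chi<2\pi.$$
It has $\dot r^2=GM(2/r-1/r_T)$ and $E=-GP/2r_T$. Since $dt/r=T\,d\chi/2\pi r_T$,
\begin{equation}\label{Kepler}
\int_0^T\frac{dt}{r}=\frac{T}{r_T},\qquad \int_0^T\dot r^2\,dt=GM\int_0^T\frac{dt}{r}.
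\end{equation}
In particular $r\in H_0^1(0,T)$.

\section{The proof of Proposition \ref{basic}: degenerations as focal points.}

\begin{lemma}\label{divide}
Suppose that the angular momentum is zero and that not every instant is a degeneration. Then each degeneration $t_0$ is isolated. If $y$ is a smooth curve in $\D$ with $y(t_0)\in\im X(t_0)$, then $X^{-1}y$ extends smoothly across $t_0$.
\end{lemma}

{\sc Proof.} Let $K=\ker X(t_0)$. Define a smooth family of linear maps $Z(t):\R^d\to\D$ by $Z=X$ on $K^\perp$ and $Z=X/(t-t_0)$ on $K$. Then $Z(t_0)=\dot X(t_0)$ on $K$. For $e\in K$ and any $e'$ we have $\langle\dot Xe,Xe'\rangle=\langle Xe,\dot Xe'\rangle=0$ at $t_0$. Hence $Z(t_0)K$ is orthogonal to $\im X(t_0)=Z(t_0)K^\perp$. If $\dot X(t_0)e=0$ for a nonzero $e\in K$, then $Xe\equiv0$ by \eqref{Newton}, and every instant is a degeneration. So $Z(t_0)$ is invertible, and $t_0$ is isolated.

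The $K$-component of the smooth curve $Z^{-1}y$ vanishes at $t_0$. Dividing that component by $t-t_0$ gives $X^{-1}y$, which is therefore smooth. QED

\medskip
To prove the proposition we may assume that $I$ contains only finitely many degenerations $t_i$. Let $n$ be their total multiplicity, and suppose $n<k$. The requirements $y(t_i)\in\im X(t_i)$ are $n$ linear conditions, so some nonzero $y$ in the given subspace meets them all. By the lemma $y=Xv$ with $v\in C_c^\infty(I,\R^d)$. Equation \eqref{Newton} and the symmetry of $X^t\dot X$ give Jacobi's identity
$$|\dot y|^2-\langle Ay,y\rangle=|X\dot v|^2+\frac{d}{dt}\langle\dot Xv,Xv\rangle.$$
Integrating, $Q(y)\ge0$, a contradiction. QED

\section{Proofs of the zero angular momentum Theorems.}

Let $y^1,\dots,y^d\in\D$ be the Cartesian coordinates of the unit simplex $p$, so that $\sum_i(y^i_a-y^i_b)^2=1$. For $\phi\in C_c^\infty(I)$, \eqref{A} gives
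\begin{equation}\label{trace}
\sum_iQ(\phi y^i)=\frac PM\int_I\big(\dot\phi^2-W\phi^2\big)dt,\qquad W=GM\av(r_{ab}^{-3}).
\end{equation}
If $I$ contains no degeneration, then $Q\ge0$ by Proposition \ref{basic}, and so
\begin{equation}\label{Hardy}
GM\int_I\av(r_{ab}^{-3})\,\phi^2\,dt\le\int_I\dot\phi^2\,dt.
\end{equation}
By density and Fatou's lemma, \eqref{Hardy} holds for all $\phi\in H_0^1(I)$, however the solution behaves at the ends of $I$.

\subsection{Proof of Theorem \ref{thmB}.}
Take $I=(0,T)$, and let $\phi=r$ be the edge length of the Lagrange solution with this lifetime. By \eqref{Hardy} and \eqref{Kepler}, $\int\av(r^2/r_{ab}^3)\le\int1/r$. The inequality of arithmetic and geometric means says that
\begin{equation}\label{AMGM}
\frac{3}{r_{ab}}\le\frac{r^2}{r_{ab}^3}+\frac2r,
\end{equation}
with equality only for $r_{ab}=r$. Averaging over pairs and integrating, we get $\int\av(1/r_{ab})\le\int1/r=T/r_T$. Thus $\bar r\ge r_T$, which is the asserted inequality. The Lagrange solution gives equality.

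Conversely, equality forces $r_{ab}\equiv r$ for all pairs. Then $X=rX_pg$, where $X_p$ encodes $p$ and $g(t)$ is a smooth curve in $O(d)$. Put $B=X_p^tX_p$ and $\Omega=\dot gg^t$, so that $X^t\dot X=g^t(r\dot rB+r^2B\Omega)g$. This is symmetric and $\Omega$ is skew, so $B\Omega+\Omega B=0$. Since $B$ is positive definite, $\Omega=0$. The simplex does not rotate. QED

\subsection{Proof of Theorem \ref{thmD}.}

\begin{lemma}\label{Sturm}
Let $w$ be continuous on an open interval $I\supset[0,\pi/\omega]$, with $w\ge\omega^2$ on $[0,\pi/\omega]$. Then $\int\dot\phi^2<\int w\phi^2$ for some $\phi\in C_c^\infty(I)$.
\end{lemma}

{\sc Proof.} Shrink $I$ so that $I$ and $w$ are bounded. If the claim fails, the form $\int\dot\phi^2-w\phi^2$ is nonnegative on $H_0^1(I)$. It is nonpositive on the function equal to $\sin\omega t$ on $[0,\pi/\omega]$ and to zero elsewhere. That function is then a minimizer, so it solves $\ddot\phi+w\phi=0$ weakly and is $C^1$. But it has corners. QED

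\medskip
Let $w(t)>0$ be the least eigenvalue of $A(t)$. If $\int\dot\phi^2<\int w\phi^2$, then $Q$ is negative definite on the $d$-dimensional space $\phi\D$, and Proposition \ref{basic} yields $d$ degenerations.

{\bf Part (a).} We may assume that not every instant is a degeneration. By Lemma \ref{divide}, a slightly larger open interval contains no additional degenerations. Apply Lemma \ref{Sturm} there, with $\omega^2=GM/c^3$.

{\bf Part (b).} Take $\phi(t)=\phi_0(t/L)$, where $\phi_0\in C_c^\infty(\R)$ equals 1 on $[-1,1]$. As $L\to\infty$ we have $\int\dot\phi^2\to0$, while $\int w\phi^2\ge\int_{-1}^1w>0$. This gives $d$ degenerations.

To attain $d$, let $(v_a)$ be a configuration encoded by an isometry $V:\R^d\to\D$. Let $S$ be a symmetric $d\times d$ matrix with simple eigenvalues, of which no $v_a-v_b$ is an eigenvector. The free motion $q^0_a=(t-S)v_a$, encoded by $X^0=V(t-S)$, has zero angular momentum, and its mutual distances are at least $2\kappa(1+|t|)$ for some $\kappa>0$. Let $X$ be the true solution with the same data at $t=0$. As long as all $r_{ab}\ge\kappa(1+|t|)$, integrating the forces gives $\dot X-\dot X^0=O(G)$ and $X-X^0=O(G|t|)$. For small $G$ these bounds therefore hold for all time. So $X$ is invertible outside a compact interval independent of $G$. On that interval $\det(V^{-1}X)$ is $C^1$-close to $\det(t-S)$, so it has exactly $d$ zeros, all simple. At a simple zero $\ker X$ is a line. Rescaling time restores any given value of $G$.

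{\bf Part (c).} Let $t_+$ be the right end of the domain. Suppose first that $t_+<\infty$. By Theorem \ref{thmB}, $U$ is integrable near $t_+$, hence so is $\|\dot q\|^2=2E+2U$. So $q(t)$ has a limit. The limit is a collision, since otherwise the solution could be continued.

Now let $t_+=\infty$. For large $t$, apply \eqref{Hardy} to the piecewise linear function which is 1 on $[t,2t]$ and 0 outside $[t/2,3t]$. For every pair we get
\begin{equation}\label{dyadic}
\int_t^{2t}r_{ab}^{-3}\le\frac Ct.
\end{equation}
By H\"older's inequality $\int_t^{2t}r_{ab}^{-2}\le C^{2/3}t^{-1/3}$. Summing over dyadic intervals, the accelerations are integrable, and $\dot q_a=v_a+O(t^{-1/3})$ for constant vectors $v_a$. If $v_a\ne v_b$, then $r_{ab}$ grows linearly. If $v_a=v_b$, there is an $L>0$ such that $|\dot r_{ab}|\le Lt^{-1/3}$ on $[t,\infty)$ for all large $t$. Write $r_{ab}(t)=\eta t^{2/3}$ and suppose $\eta\le L$. On $[t,t+\eta t/L]\subset[t,2t]$ we then have $r_{ab}\le2\eta t^{2/3}$, so \eqref{dyadic} gives $1/(8L\eta^2t)\le C/t$. Hence in all cases $\eta\ge\min\{L,(8LC)^{-1/2}\}$. QED

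\medskip
{\sc General two-body potentials.} For a potential $G\sum_{a<b}m_am_bf_{ab}(r_{ab})$ with $f_{ab}$ smooth and $f_{ab}'>0$, replace $r_{ab}^{-3}$ by $f'_{ab}(r_{ab})/r_{ab}$ in $A$ and $Q$. The proofs of Proposition \ref{basic} and of the lower bound in (b) are unchanged. Part (a) holds on closed intervals of length $\pi(GM\delta)^{-1/2}$ on which all $f'_{ab}(r_{ab})/r_{ab}\ge\delta$. This strengthens Theorem 1.3 of \cite{Osc} in the same way.

\subsection{Proof of Theorem \ref{thmC}.}

{\bf Part (a).} We have $U\ge|E|$. By Jensen's inequality,
$$W\ge GM(U/GP)^3\ge GM(|E|/GP)^3=(\pi/T_E)^2.$$
If a closed interval of length $T_E$ were free of degenerations, so would be a slightly larger open one. There Lemma \ref{Sturm}, with $w=W$, contradicts \eqref{Hardy}.

{\bf Part (b).} By (a) we may take the domain to be $(0,T)$ with $T\le T_E$. Theorem \ref{thmD}(c), applied in both directions of time, gives collisions at both ends, and its proof gives $\dot q\in L^2(0,T)$. Suppose both collisions are total, so that $q\in H_0^1$.

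The derivative of $\sum m_aq_a\cdot\dot q_a$ is the integrable function $\|\dot q\|^2-U$, so this quantity has a limit at $t=0$. The limit is zero, because $\|q\|^2\le t\int_0^t\|\dot q\|^2=o(t)$. The same holds at $T$. Hence $\int\|\dot q\|^2=\int U$.

Now we exchange the roles of the two solutions in the proof of Theorem \ref{thmB}. The Lagrange solution $rp$ with lifetime $(0,T)$ never degenerates, so it satisfies \eqref{Hardy}. Take for $\phi$ the components of $q_a-q_b$ and use Lagrange's identity:
$$GM\int\frac{\av(r_{ab}^2)}{r^3}\le\int\av(|\dot q_a-\dot q_b|^2)=\frac MP\int\|\dot q\|^2=GM\int\av(1/r_{ab}).$$
Inequality \eqref{AMGM} with $r$ and $r_{ab}$ exchanged now gives $\int1/r\le\int\av(1/r_{ab})$, that is, $\bar r\le r_T$. We are in the equality case of Theorem \ref{thmB}. QED

\medskip
Theorem \ref{thmA}(a) is the case $d=3$ of Theorems \ref{thmD}(c) and \ref{thmC}(a). Theorem \ref{thmA}(b) is part of Theorem \ref{thmE}, to which we turn.

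\section{A tetrahedron which never flattens.}\label{never}

Here we prove Theorem \ref{thmE} for $d=3$. Odd $d\ge5$ is treated in Appendix \ref{odd}.

\subsection{Symmetric loops.}
Identify $\R^3$ with $\C\times\R$. Put $\theta=2\pi/3$, $\zeta=e^{i\theta}$, $s=1/\sqrt3$ and $f(x)=x/|x|^3$. Choose the unit of time so that $G=1/(m+s)$, and set
$$\mu=Gm,\qquad\lambda=G(m+3).$$
Let $x_k$, $k\in\Z/3$, be the positions of the three unit masses relative to the mass $m$. Newton's equations become
\begin{equation}\label{helio}
\ddot x_k+G\Big[mf(x_k)+\sum_jf(x_j)+\sum_{j\ne k}f(x_k-x_j)\Big]=0.
\end{equation}
For a $2\pi$-periodic loop $\xi(\tau)=(u(\tau),z(\tau))$ in $\C\times\R$ and a frequency $\nu$, put
\begin{equation}\label{ansatz}
\begin{gathered}
\xi_k(\tau)=(u_k,z_k)(\tau)=\big(\zeta^{-k}u(\tau+k\theta),\,z(\tau+k\theta)\big),\\
x_k(t)=\big(e^{it}u_k(\nu t),\,z_k(\nu t)\big).
\end{gathered}
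\end{equation}
Shifting $\tau$ by $\theta$ permutes the $\xi_k$ cyclically, up to a common rotation. So the three equations \eqref{helio} reduce to the one with $k=0$. This is $F=0$, where, with $\partial=d/d\tau$,
$$F(\xi,\nu,m)=-\big((\nu\partial+i)^2u,\ \nu^2\partial^2z\big)-G\Big[mf(\xi_0)+\sum_kf(\xi_k)+\sum_{k\ne0}f(\xi_0-\xi_k)\Big].$$
The constant loop $\xi^*=(1,0)$ is a solution for all $\nu$ and $m$. It is the rotating triangle with $m$ at its center.

Let $\HH^j$ be the space of loops of Sobolev class $H^j$ with $u(-\tau)=\overline{u(\tau)}$ and $z(-\tau)=z(\tau)$. In other words $u=\sum_{n\in\Z}a_ne^{in\tau}$ and $z=\sum_{n\ge0}b_n\cos n\tau$ with \emph{real} coefficients. For such loops $\xi_k(-\tau)$ is the mirror image of $\xi_{-k}(\tau)$ under $u\mapsto\bar u$. Hence $F$ is a smooth map into $\HH^0$, defined for $\xi$ near $\xi^*$ in $\HH^2$. It commutes with the involutions
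\begin{equation}\label{inv}
z\mapsto-z,\qquad\tau\mapsto\tau+\pi.
\end{equation}

\subsection{The resonance.}

\begin{lemma}\label{linear}
The linearization $L=D_\xi F(\xi^*,\nu,m)$ is given by
\begin{align*}
L(e^{in\tau},0)&=\Big(\big[(1+n\nu)^2+\tfrac12\alpha_n\big]e^{in\tau}+\tfrac32\beta_ne^{-in\tau},\ 0\Big),\\
L(0,\cos n\tau)&=\big(0,\ (n^2\nu^2-\gamma_n)\cos n\tau\big),
\end{align*}
where $(\alpha_n,\beta_n,\gamma_n)$ equals $(1,1,\lambda)$, $(\lambda,\mu,1)$, $(1,\lambda,1)$ for $n\equiv0,1,-1 \pmod 3$ respectively.
\end{lemma}

{\sc Proof.} At a horizontal point $x\in\C$, the derivative of $f$ multiplies vertical vectors by $|x|^{-3}$, and sends a horizontal vector $h$ to $-\frac12|x|^{-3}h-\frac32|x|^{-5}x^2\bar h$. The variation $h=e^{in\tau}$ of $u$ produces the variation $\zeta^{(n-1)k}h$ of $u_k=\zeta^{-k}$. For $k\ne0$ we have $|1-\zeta^{-k}|^{-3}=s/3$ and $(1-\zeta^{-k})^2=-3\zeta^{-k}$. Write $[n\equiv j]$ for 1 if $n\equiv j$ mod 3, and for 0 otherwise. The three terms in the bracket of $F$ vary by
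\begin{gather*}
-\tfrac m2h-\tfrac{3m}2\bar h,\\
-\tfrac12\sum_k\zeta^{(n-1)k}h-\tfrac32\sum_k\zeta^{-(n+1)k}\bar h=-\tfrac32[n\equiv1]h-\tfrac92[n\equiv-1]\bar h,\\
\tfrac s3\sum_k\Big(-\tfrac12(1-\zeta^{(n-1)k})h+\tfrac32(\zeta^{-k}-\zeta^{-nk})\bar h\Big)=-\tfrac s2[n\not\equiv1]h-\tfrac{3s}2[n\equiv0]\bar h.
\end{gather*}
A vertical variation $\cos n\tau$ changes the bracket by $(m+3[n\equiv0]+s[n\not\equiv0])\cos n\tau$. Now use $G(m+s)=1$. QED

\medskip
For $n\equiv1$, the determinant of $L$ on the span of $e^{\pm in\tau}$ is
$$D_n(\nu,m)=\big[(1+n\nu)^2+\tfrac\lambda2\big]\big[(1-n\nu)^2+\tfrac12\big]-\tfrac94\lambda\mu.$$
(As a check, $D_1(0,m)$ vanishes at $m=(81+64\sqrt3)/249$, the known mass at which this central configuration is degenerate; see \cite{RS}.) At $\nu=1$ we find
\begin{equation}\label{D1}
4D_1(1,m)=8+\lambda-9\lambda\mu=\frac{8s^2+3s-(24-17s)m}{(m+s)^2}.
\end{equation}
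This has a simple zero at $m=m_*$. At that mass
\begin{equation}\label{res}
9\lambda\mu=8+\lambda.
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of $(e^{i\tau},0)$ and $(0,\cos\tau)$.

\begin{lemma}\label{nonres}
At $(\nu,m)=(1,m_*)$, the operator $(1-\Pi)L$ is an isomorphism from $\HH^2\cap\ker\Pi$ onto $\HH^0\cap\ker\Pi$. Moreover $L$ annihilates $(e^{i\tau}-3\mu e^{-i\tau},0)$ and $(0,\cos\tau)$.
\end{lemma}

{\sc Proof.} The operator splits into blocks of size at most two, indexed by $|n|$ and equal to $n^2\,\mathrm{Id}+O(|n|)$ for large $|n|$. So it suffices to check that each block is invertible.

The horizontal block $n=0$ is $3$. The block of $e^{-i\tau}$ is $\frac12$. For $n\equiv0$, $n\ne0$, the determinant is $[(1+n)^2+\frac12][(1-n)^2+\frac12]-\frac94>0$. Every other horizontal block contains an $n\equiv1$ with $n\ne1$. Then $(1+n)^2\ge1$ and $(1-n)^2\ge9$, so by \eqref{res}
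$$D_n\ge9(1+\tfrac\lambda2)-(2+\tfrac\lambda4)>0.$$
The vertical blocks $n^2-\gamma_n$, $n\ne1$, are nonzero because $0<\lambda<3/s<9$. The last assertion follows from Lemma \ref{linear} and \eqref{res}. QED

\subsection{Exciting both modes.}
We make a Lyapunov--Schmidt reduction. By Lemma \ref{nonres} and the implicit function theorem, for $(\eps,\delta,\nu,m)$ near $(0,0,1,m_*)$ there is a unique $\xi$ near $\xi^*$ with
$$\Pi\xi=(\eps e^{i\tau},\delta\cos\tau),\qquad(1-\Pi)F(\xi,\nu,m)=0.$$
It depends smoothly on the four parameters, and equals $\xi^*$ when $\eps=\delta=0$. For this $\xi$ write $\Pi F=(\Phi_1e^{i\tau},\Phi_2\cos\tau)$.

The involutions \eqref{inv} commute with $\Pi$. They act on the pairs $(\eps,\delta)$ and $(\Phi_1,\Phi_2)$ by the signs $(+,-)$ and $(-,-)$ respectively. By uniqueness, $\Phi_1$ is odd in $\eps$ and even in $\delta$, while $\Phi_2$ is even in $\eps$ and odd in $\delta$. Therefore $\Phi_1=\eps g_1$ and $\Phi_2=\delta g_2$, with $g_1,g_2$ smooth and even in both amplitudes. Lemma \ref{linear} gives
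$$g_1(0,0,\nu,m)=\frac{D_1(\nu,m)}{(1-\nu)^2+\frac12},\qquad g_2(0,0,\nu,m)=\nu^2-1.$$
Both vanish at $(1,m_*)$. There the Jacobian $\partial(g_1,g_2)/\partial(\nu,m)$ is invertible, since $\partial_\nu g_2=2$, $\partial_mg_2=0$, and $\partial_mg_1\ne0$ by \eqref{D1}.

Set $\delta=\eps$ and solve $g_1=g_2=0$ for $\nu$ and $m$. We obtain a smooth curve $(\xi^\eps,\nu(\eps),m(\eps))$ of solutions of $F=0$, with $\nu=1+O(\eps^2)$, $m=m_*+O(\eps^2)$ and
\begin{equation}\label{expand}
u=1+\eps(e^{i\tau}-3\mu e^{-i\tau})+O(\eps^2),\qquad z=\eps\cos\tau+\eps^2z^{(2)}+O(\eps^3).
\end{equation}
Here and for the rest of this section $\lambda$ and $\mu$ are evaluated at $m_*$. The remainders are in $H^2$, hence uniform in $\tau$. By \eqref{ansatz} these loops give classical solutions of Newton's equations.

\subsection{The volume.}

\begin{proposition}\label{volume}
Along these solutions, uniformly in time,
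$$\det(x_0,x_1,x_2)=\frac{6\sqrt3}{\lambda}\,\eps^2+O(\eps^3).$$
\end{proposition}

{\sc Proof.} We first find $z^{(2)}$. The vertical part of $F=0$ is
\begin{equation}\label{vert}
\nu^2\partial^2z+G\Big[\frac{mz_0}{|\xi_0|^3}+\sum_k\frac{z_k}{|\xi_k|^3}+\sum_{k\ne0}\frac{z_0-z_k}{|\xi_0-\xi_k|^3}\Big]=0.
\end{equation}
By \eqref{expand}, the terms of order $\eps$ in the $z_k$ and in all the distances are first harmonics in $\tau$. At order $\eps^2$, then, \eqref{vert} says that $L(0,z^{(2)})$ is a sum of products of two first harmonics. Also $z^{(2)}$ has no first harmonic, because $b_1=\eps$ exactly. The remaining vertical blocks of $L$ are nonzero, so $z^{(2)}=c_0+c_2\cos2\tau$.

Next average \eqref{vert} over $\tau$. The two terms of the last sum cancel, since shifting the term $k=2$ by $\theta$ gives minus the term $k=1$. The $z_k/|\xi_k|^3$ are shifts of one another. Hence $z/|\xi|^3$ has mean zero. As $|\xi|^{-3}=1-3\eps(1-3\mu)\cos\tau+O(\eps^2)$, this yields
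$$c_0=\tfrac32(1-3\mu).$$

Expanding along the vertical components,
$$\det(\xi_0,\xi_1,\xi_2)=\sum_kz_k\operatorname{Im}(\bar u_{k+1}u_{k+2})=\sum_kh(\tau+k\theta),\qquad h=z\operatorname{Im}(\bar u_1u_2).$$
From \eqref{expand} we get $\bar u_1u_2=\zeta^{-1}+2\eps(\zeta-3\mu)\cos\tau+O(\eps^2)$, and so
$$h=-\tfrac{\sqrt3}2\Big[\eps\cos\tau+\eps^2\big(c_0-1+(c_2-1)\cos2\tau\big)\Big]+O(\eps^3).$$
Summing over the three shifts kills the first and second harmonics, and leaves $\frac{3\sqrt3}2(1-c_0)\eps^2+O(\eps^3)$. Finally $1-c_0=\frac12(9\mu-1)=4/\lambda$ by \eqref{res}. The rotation $e^{it}$ in \eqref{ansatz} does not change the determinant. QED

\medskip
{\sc Proof of Theorem \ref{thmE} for $d=3$.} For small $\eps>0$ the solution \eqref{ansatz} is defined for all time and bounded. By Proposition \ref{volume} it is never coplanar. It is periodic when $\nu(\eps)$ is rational. On any interval $[0,\eps_0]$ the continuous function $\nu$ is either identically 1 or takes all values in some nontrivial interval. Either way it is rational for arbitrarily small $\eps>0$. QED

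\section{Dynamical Vistas and Open Questions.}

{\sc Other masses.} Our never-coplanar solutions have three equal masses and a fourth which is tuned to the amplitude. We have not shown that they exist for an open set of masses.

Q1. For which masses is there a bounded never-coplanar solution? Is there one for four equal masses?

Q2. For fixed masses, can the scale-invariant quantity $|E||J|^2$, where $J$ is the angular momentum, be arbitrarily small on such solutions? In the planar 3 body problem the elliptic equilateral solutions avoid syzygies with $|E||J|^2$ as small as we like.

{\sc The longest wait.} Theorem \ref{thmB} is sharp, but we do not claim that $T_E$ is.

Q3. At zero angular momentum and energy $E<0$, the supremum of the lengths of intervals without degenerations lies between $T_E/\sqrt2$ and $T_E$. What is it?

{\sc Symbol sequences.} The first question of \cite{Osc} asks which sequences of the seven generic types of coplanar configuration are realized. Our results do not address it.

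\appendix

\section{Higher odd dimensions.}\label{odd}

We finish the proof of Theorem \ref{thmE}. Let $d\ge5$ be odd, and write $\R^d=\R^3\times\C^{(d-3)/2}$. We split the mass $m$ of Section \ref{never} into a small regular simplex which spins rapidly in the new directions.

{\sc The equations.} Let $p_1,\dots,p_{d-2}$ be unit vectors in $\C^{(d-3)/2}$ forming a regular simplex centered at 0, with edge length $\ell$. Put masses $m/(d-2)$ at the points $(q_*,\rho p_b)$, where $q_*\in\R^3$ and $\rho\in\C\setminus\{0\}$. Put unit masses at $(q_*+x_k,0)$, $k\in\Z/3$. These $d+1$ points are affinely independent exactly when $\det(x_0,x_1,x_2)\ne0$.

Each unit mass is at the same distance $(|x_k|^2+|\rho|^2)^{1/2}$ from all the bodies of the small simplex. Summing the forces, we find that Newton's equations hold provided that three conditions are met. First, $q_*$ is chosen to fix the center of mass. Second, the $x_k$ satisfy \eqref{helio} with $f(x)$ replaced by $x(|x|^2+|\rho|^2)^{-3/2}$ in the first two terms of the bracket. Third,
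\begin{equation}\label{rho}
\ddot\rho=-\frac{Gm\rho}{\ell^3|\rho|^3}-G\rho\sum_k(|x_k|^2+|\rho|^2)^{-3/2}.
\end{equation}

Let $K\in\Z+\frac12$ be large and positive. Define $\eta=\eta(\nu,m,K)$ by $Gm=\nu^2K^2\ell^3\eta^3$, so that $\eta$ and its derivatives in $(\nu,m)$ are $O(K^{-2/3})$. Keep \eqref{ansatz}, and put
$$\rho=\eta R(\nu t)e^{i\psi(t)},\qquad\dot\psi=\nu K/R(\nu t)^2,$$
with $R(\tau)>0$ even and $\theta$-periodic. Such an $R$ respects the cyclic and reversing symmetries of Section \ref{never}. So the equations for the $x_k$ again reduce to one equation $F_K=0$ in $\HH^0$, where $F_K$ is $F$ with the above replacement. The angular part of \eqref{rho} holds identically. Its radial part is
$$\partial^2R=K^2(R^{-3}-R^{-2})-B,\qquad B=G\nu^{-2}R\sum_k(|\xi_k|^2+\eta^2R^2)^{-3/2}.$$
The function $B$ is even and $\theta$-periodic. Write $R=1+K^{-3/2}v$, with $v$ in the unit ball of the even $\theta$-periodic functions of class $H^1$. Put $N(\sigma)=\sigma-\sigma(1+\sigma)^{-3}=O(\sigma^2)$. The radial equation becomes
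\begin{equation}\label{fixed}
v=\Psi_K:=K^{3/2}(\partial^2+K^2)^{-1}\big[K^2N(K^{-3/2}v)-B\big].
\end{equation}

{\sc The limit $K\to\infty$.} All estimates that follow are in the $C^1$ sense in the variables $(\xi,\nu,m,v)$, with $(\xi,\nu,m)$ in a fixed small neighborhood of $(\xi^*,1,m_*)$. For all integers $n$,
$$|K^2-n^2|\ge K/2,\qquad(1+|n|)\,|K^2-n^2|\ge K^2/4.$$
So $(\partial^2+K^2)^{-1}$ has norm $O(K^{-1})$ from $H^1$ to $H^1$, and norm $O(K^{-2})$ from $H^2$ to $H^1$. Since $H^1$ is a Banach algebra, $K^2N(K^{-3/2}v)=O(K^{-1})$ and $B=B_0+O(K^{-4/3})$ in $H^1$, where $B_0=G\nu^{-2}\sum_k|\xi_k|^{-3}$ is $O(1)$ in $H^2$. Therefore
$$\Psi_K=K^{3/2}\,O(K^{-2}+K^{-7/3})=O(K^{-1/2}),\qquad F_K=F+O(K^{-4/3}).$$

{\sc Persistence.} Fix a small $\eps>0$ for which the determinant in Proposition \ref{volume} never vanishes. Restrict $\xi$ to the affine space $\Pi\xi=(\eps e^{i\tau},\eps\cos\tau)$, and regard $\nu$ and $m$ as unknowns. The derivative of $F$ at $(\xi^\eps,\nu(\eps),m(\eps))$ is then an isomorphism onto $\HH^0$. Indeed, its block $(1-\Pi)D_\xi F$ on $\ker\Pi$ is invertible by Lemma \ref{nonres} and continuity, and the Schur complement of that block is the invertible matrix $\eps\,\partial(g_1,g_2)/\partial(\nu,m)$.

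Thus $(\xi^\eps,\nu(\eps),m(\eps),0)$ is a nondegenerate zero of the map $(F,v)$. The maps $(F_K,v-\Psi_K)$ converge to this map in $C^1$. By the inverse function theorem, for large $K$ they have zeros converging to that zero. Each gives a solution of the $d+1$ body problem, defined for all time, whose mutual distances are periodic and positive. For large $K$ the determinant $\det(x_0,x_1,x_2)$ still never vanishes, so the solution never degenerates. QED

\end{document}
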